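\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{exa}[lema]{Example}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oephi}{\OO_\epsilon^\varphi(G)}
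\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Twisted quantum subgroups: a short proof]
{Quantum subgroups of twisted quantum groups at roots of one:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex algebraic group and $\epsilon$ a
root of unity of odd order $\ell\geq 3$, prime to $3$ in type $G_2$. We give a
short proof of the classification of the Hopf algebra quotients of the twisted
quantum function algebra $\Oephi$. The parametrization stated by Garc\'ia and
Guti\'errez needs two corrections, as we show by examples. We prove the
corrected classification for all $G$, $\ell$ and $\varphi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over $\CC$, and fix a root
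of unity $\epsilon$ of odd order $\ell\geq3$, with $3\nmid\ell$ in type $G_2$.
To a skew map $\varphi$ on the weights, Costantini and Varagnolo \cite{CV}
attach a Hopf algebra $\Oephi$. For $\varphi=0$ it is the quantum function
algebra of De Concini and Lyubashenko \cite{DL}. Its Hopf algebra quotients are
the function algebras of the \emph{quantum subgroups}.

Quantum subgroups were first classified by Podle\'s \cite{P}, for the compact
forms in rank one. At roots of unity, the work closest to ours is
\begin{itemize}
\item[$\triangleright$] M\"uller's treatment \cite{M2} of the
finite-dimensional quotients in type $A$;
\item[$\triangleright$] the case $\varphi=0$, by Andruskiewitsch and Garc\'ia
\cite{AG};
\item[$\triangleright$] the case of arbitrary $\varphi$, by Garc\'ia and
Guti\'errez \cite{GG};
\item[$\triangleright$] the case of $SL_2$ at roots of unity of any order, by
Garc\'ia and Vallejos \cite{GV}.
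\end{itemize}
The only approach we know for general $G$ is that of \cite{AG,GG}. It builds
quotients in three stages, and then shows that there are no others by embedding
$\Oephi$ in a tensor product of two quantum Borel algebras.

The main theorem of \cite{GG} puts the quotients in bijection with the classes
of \emph{twisted subgroup data} $(I_+,I_-,N,\Ga,\gamma,\delta)$. The
correspondence described there is not correct as stated, for two reasons.
\begin{itemize}
\item[$\triangleright$] Some data give no quotient, already for $SL_2$; see
Example \ref{exa:sl2}. The map $\delta$ can be regarded as a homomorphism from
a lattice of weights to $\widehat\Ga$, subject to $\delta(\ell\lambda)=1$. The
right condition is $\delta(\ell\lambda)=\lambda|_\Ga$.
\item[$\triangleright$] For $\ell=3$ and certain $\varphi\neq0$, some quotients
come from no datum; see Example \ref{exa:res}. They are caused by what we call
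\emph{resonant pairs} of simple roots.
\end{itemize}
The \emph{corrected subgroup data} of Definition \ref{def:data} differ from the
classes of twisted subgroup data only in the condition on $\delta$. We prove the
following.

\begin{mtheorem}\label{thm:1}
Suppose that there is no resonant pair; this holds whenever $\ell>3$ or
$\varphi=0$. Then $\D\mapsto A_\D$ is an isomorphism of ordered sets between
\begin{enumerate}
\item[$(a)$] corrected subgroup data, and
\item[$(b)$] Hopf algebra quotients of $\Oephi$.
\end{enumerate}
\end{mtheorem}

A corrected datum amounts to a regular subgroup $P$ of $G$ together with a
closed subgroup of a certain finite cover of $P$. In this form the result
extends to all parameters. The objects $W$ and $\tP_W$ below are given
explicitly in Definition \ref{def:adm}.

\begin{mtheorem}\label{thm:2}
For arbitrary $\ell$ and $\varphi$, the map $A\mapsto(W_A,\tGa_A)$ is a
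bijection between
\begin{enumerate}
\item[$(a)$] Hopf algebra quotients of $\Oephi$, and
\item[$(b)$] pairs formed by an admissible space $W$ of skew-primitive elements
and a closed subgroup of $\tP_W$.
\end{enumerate}
\end{mtheorem}

The bare existence of a bijection with the uncorrected data follows, but only as
an equality of cardinals; see Remark \ref{obs:card}.

Two ideas shorten the proof. First, if $v$ is a highest weight vector of a
restricted simple module, then $v\in Cv$ for \emph{every} nonzero subcoalgebra
$C$ of $\Oephi^\circ$. A one-line argument then shows that a quantum subgroup
stabilizes $\CC v$ as soon as its intersection with the Frobenius--Lusztig
kernel does. This replaces the pairings of Borel algebras, the embedding and the
computations with matrix coefficients in \cite{AG,GG}. Second, the quantum
function algebra of $P$ has a central Hopf subalgebra which may be larger than
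$\OO(P)$. The construction of the quotients, its converse and the isomorphism
problem all reduce to choosing a closed subgroup of its spectrum.

We use no result of \cite{AG} or \cite{GG}. Besides basic highest weight theory,
our inputs on quantum groups are the five standard facts of \S\ref{ss:facts}. We
do borrow ideas. The invariants $\Ga_A$ and $\uu_A$ and the regular quantum
subgroups come from \cite{M2,AG}. Proposition \ref{prop:sub} is a version of
\cite[Lemma 1.11]{AG}, see also \cite{M1}, and the check of centrality in
\S\ref{ss:cover} follows \cite[Lemma 4.6]{GG}. Lemma \ref{lem:fib} is
essentially known, see \cite[III.4]{BG} and \cite[Corollary 1.15]{AG}; duals of
fibres are studied in \cite{BCJ}. Applying the braiding to extreme vectors is a
device of Levendorskii and Soibelman \cite{LS} and of Joseph
\cite[Chapter 9]{J}, who use it to attach Schubert cells to representations and
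prime ideals. Lemma \ref{lem:key} is a variant of it.

Section \ref{sec:tqg} collects the background. Section \ref{sec:flk} deals with
the Hopf subalgebras of the twisted Frobenius--Lusztig kernel. In Section
\ref{sec:qs} we prove Theorem \ref{thm:1}; its last subsection, which is needed
only for resonant pairs, proves Theorem \ref{thm:2}.

\subsection*{Conventions and Preliminaries}
We work over $\CC$ and follow \cite{Mo} for Hopf algebras and \cite{AS1} for
Nichols algebras. The antipode is $\Ss$, the finite dual of $A$ is $A^\circ$,
and $\widehat\Ga$ is the character group of $\Ga$. A \emph{quotient} is a
quotient by a Hopf ideal. If $A'$ is a quotient of $A$, we regard $(A')^\circ$
as a Hopf subalgebra of $A^\circ$. Commutative Hopf algebras are reduced, so the
Hopf ideals of $\OO(\Ga)$ are the ideals $\II(\Ga')$ of the closed subgroups
$\Ga'\subseteq\Ga$.

Comodules are finite-dimensional right comodules; they are left
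$A^\circ$-modules. Given subspaces $Y_j$ of $A$-comodules, the matrix
coefficients $c_{f,y}$ with $y\in Y_j$ and $f(Y_j)=0$ span a coideal. The
\emph{stabilizer} of the $Y_j$ in $A$ is the quotient by the Hopf ideal that
this coideal generates. It is the largest quotient for which all the $Y_j$ are
subcomodules. Its finite dual contains every Hopf subalgebra of $A^\circ$ that
preserves the $Y_j$.

\section{Twisted quantum groups}\label{sec:tqg}

\subsection{The twisting map}
Fix a maximal torus $T$ of $G$ with character lattice $\Lambda$, simple roots
$\Pi=\{\alpha_1,\dots,\alpha_n\}$ and fundamental weights $\omega_i$. The
invariant form satisfies $(\omega_i,\alpha_j)=d_i\delta_{ij}$, where
$d_i\in\{1,2,3\}$ is prime to $\ell$. Put $\Pi^\pm=\Pi\cup-\Pi$ and
$Q_+=\sum_i\ZZ_{\geq0}\alpha_i$. For $\mu\in\QQ\Lambda$ with
$(\mu,\Lambda)\subseteq\ZZ$, define $K_\mu\in T$ by
$\lambda(K_\mu)=\epsilon^{(\lambda,\mu)}$. These elements lie in
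$\Tt=\{t\in T:t^\ell=1\}$, a group generated by the $K_{\alpha_i}$, and
$\widehat\Tt=\Lambda/\ell\Lambda$.

The map $\varphi$ is a skew-symmetric endomorphism of $\QQ\Lambda$ with
$\frac12(\varphi\Lambda,\Lambda)\subseteq\ZZ$. Write
$\tau_i=\frac12\varphi\alpha_i$. Let $U$ be the divided power algebra at
$\epsilon$ of \cite{DL,CV}. It contains $\CC\Tt$ and the elements $E_i^{(m)}$,
$F_i^{(m)}$. Only its coproduct depends on $\varphi$:
\[
\Delta E_i=E_i\ot K_{\tau_i}+K_{\alpha_i-\tau_i}\ot E_i,\qquad
\Delta F_i=F_i\ot K_{-\alpha_i-\tau_i}+K_{\tau_i}\ot F_i .
\]
Thus $\Delta=\F\Delta_0\F^{-1}$ is a Reshetikhin twist \cite{R} of the usual
coproduct $\Delta_0$, where $\F\in\CC\Tt\ot\CC\Tt$ acts on vectors of weights
$(\lambda,\mu)$ by $\epsilon^{(\varphi\lambda,\mu)/2}$.

We index the generators by $\Pi^\pm$, setting
\[
g_{\pm\alpha_i}=K_{(1\mp\varphi)\alpha_i},\qquad
x_{\alpha_i}^{[m]}=E_i^{(m)}K_{-m\tau_i},\qquad
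x_{-\alpha_i}^{[m]}=K_{m(\alpha_i+\tau_i)}F_i^{(m)},
\]
and $x_a=x_a^{[1]}$. There are scalars $\kappa_j$, with $\kappa_0=\kappa_m=1$,
such that
\begin{equation}\label{eq:cop}
\Delta x_a^{[m]}=\sum_{j=0}^m\kappa_j\,x_a^{[m-j]}g_a^{\,j}\ot x_a^{[j]} .
\end{equation}
For $a=s\alpha_i$ and $b=s'\alpha_j$ with $s,s'=\pm1$, the skew-symmetry of
$\varphi$ gives
\begin{equation}\label{eq:q}
a(g_a)=\epsilon^{2sd_i}\neq1,\qquad
a(g_b)\,b(g_a)=\epsilon^{(s+s')(\alpha_i,\alpha_j)} .
\end{equation}
The \emph{twisted Frobenius--Lusztig kernel} is the finite-dimensional Hopf
subalgebra $\uu$ of $U$ generated by $\Tt$ and the $x_a$.

\subsection{Twisted quantum function algebras}\label{ss:facts}
The Hopf algebra $\OO=\Oephi$ is the coalgebra of matrix coefficients
$\OO_\epsilon(G)$ of \cite{DL}, with the product dual to $\Delta$. We use the
following facts.

\begin{enumerate}
\item[(F1)] \cite[4.1, 6.1]{DL} The Hopf pairing between $\OO$ and $U$ is
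perfect. Hence the $\OO$-comodules form a full subcategory of the weight modules
of $U$, closed under subquotients and tensor products. It contains the simple
modules $L(\lambda)$, $\lambda$ dominant.

\item[(F2)] \cite[\S\S6--7]{DL}, \cite[III.7]{BG} The Frobenius epimorphism
$\Fr:U\to U(\operatorname{Lie}G)$ sends $\Tt$ to $1$ and $x_a^{[m\ell]}$ to
$e_a^m/m!$, where $e_a$ is a Chevalley generator. Its transpose embeds $\OO(G)$
as a central Hopf subalgebra of $\OO$, over which $\OO$ is a finite module, and
$(\OO/\OO(G)^+\OO)^*=\uu$. The pullback of the simple $G$-module of highest
weight $\lambda$ is $L(\ell\lambda)$.

\item[(F3)] \cite[Proposition 7.1]{L1} Let $\lambda=\sum n_i\omega_i$ with
$0\leq n_i<\ell$. The common kernel of the $E_i$ in $L(\lambda)$ is the highest
weight line. Symmetrically, the common kernel of the $F_i$ in the simple module
of lowest weight $-\lambda$ is the lowest weight line. We call the nonzero
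vectors of these lines \emph{restricted extreme vectors}.

\item[(F4)] \cite[4.1.2--4.1.4, 32.1.5]{L2} For comodules $L$ and $X$, the
braiding is a comodule isomorphism $\beta:L\ot X\to X\ot L$ such that
\[
\beta(w\ot y)\in\bigoplus_{\nu\in Q_+}X_{\mu-\nu}\ot L_{\lambda+\nu}
\qquad(w\in L_\lambda,\ y\in X_\mu).
\]
The component for $\nu=\alpha_i$ is $F_iy\ot E_iw$ times a nonzero scalar
depending only on $i,\lambda,\mu$. The inverse braiding has the same form, with
$-\nu$ in place of $\nu$ and with $E_i$, $F_i$ interchanged.

\item[(F5)] \cite[Theorem 5.1, Corollary 5.2]{AS2} The $m$th term of the
coradical filtration of $\uu$ is spanned by the products of an element of $\Tt$
and at most $m$ of the $x_a$.
\end{enumerate}

The references treat $\varphi=0$, and the general case follows on conjugating by
$\F$. Indeed, $\F$ is diagonal on weight vectors. It does not affect
multiplication by $\OO(G)$, since $\Fr(\Tt)=1$. It does not affect the coradical
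filtration, whose terms are $\Tt$-bimodules.

Each $t\in T$ acts on vectors of weight $\lambda$ by $\lambda(t)$. This makes
$t$ a group-like element of $\OO^\circ$, whose restriction to $\OO(G)$ is
evaluation at $t^\ell$.

\subsection{Fibres over a central Hopf subalgebra}

\begin{lema}\label{lem:fib}
Let $A$ be a Hopf algebra that is a finite module over a central Hopf subalgebra
$\OO(\Ga)$, with $\Ga$ an affine algebraic group. For $p\in\Ga$ with maximal
ideal $\mathfrak m_p$, let $A_p=A/\mathfrak m_pA$.
\begin{enumerate}
\item[$(i)$] The \emph{dual fibres} $A_p^*$ are nonzero subcoalgebras of
$A^\circ$, all of the same dimension, and $A_p^*A_{p'}^*\subseteq A_{pp'}^*$.
Moreover $A$ is projective over $\OO(\Ga)$ and $\bigcap_p\mathfrak m_pA=0$.
\item[$(ii)$] The map $\Ga'\mapsto A/\II(\Ga')A$ is a bijection from the closed
subgroups of $\Ga$ to the quotients $A'$ of $A$ with
$A_1^*\subseteq(A')^\circ$. The image of $\OO(\Ga)$ in $A/\II(\Ga')A$ is
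$\OO(\Ga')$.
\end{enumerate}
\end{lema}

\begin{proof}
$(i)$ By Nakayama's lemma $A_p\neq0$. The space $A_p^*$ consists of the
functionals $\xi$ with $\xi(zy)=z(p)\xi(y)$ for $z\in\OO(\Ga)$ and $y\in A$,
which gives the rule for products. The formulas
$x\ot y\mapsto xy_{(1)}\ot y_{(2)}$ and
$x\ot y\mapsto x\Ss(y_{(1)})\ot y_{(2)}$ define mutually inverse maps between
$A_p\ot A_p$ and $A_p\ot A_1$. Hence $\dim A_p=\dim A_1$. A finite module with
fibres of constant dimension over a reduced affine algebra is projective. It
embeds in a free module, so $\bigcap_p\mathfrak m_pA=0$.

$(ii)$ The Hopf algebra $A''=A/\II(\Ga')A$ maps onto $A_p\neq0$ for every
$p\in\Ga'$. So the image of $\OO(\Ga)$ in it is exactly $\OO(\Ga')$, and its
fibres are these $A_p$. Conversely, let $A'$ be a quotient with
$A_1^*\subseteq(A')^\circ$, and let $\OO(\Ga')$ be the image of $\OO(\Ga)$. The
map $A''\to A'$ induces surjections $A_p\to A'_p$ for $p\in\Ga'$. This is
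bijective for $p=1$, hence for all $p$ by $(i)$. So the kernel of $A''\to A'$
lies in $\bigcap_{p\in\Ga'}\mathfrak m_pA''=0$.
\end{proof}

The lemma applies to any quotient $A$ of $\OO$. We write $\OO(\Ga_A)$ for the
image of $\OO(G)$ in $A$, and $\uu_A=A_1^*=\uu\cap A^\circ$. Thus $\Ga_A$ is a
closed subgroup of $G$ and $\uu_A$ is a Hopf subalgebra of $\uu$.

\begin{obs}\label{obs:root}
If $t\in T\cap A^\circ$, then $t^\ell\in\Ga_A$. If $x_a^{[m]}\in A^\circ$ for
all $m$, then all powers of $e_a$ vanish on $\II(\Ga_A)$, so $\Ga_A$ contains
the root subgroup of $a$.
\end{obs}

\section{Twisted Frobenius--Lusztig kernels}\label{sec:flk}

\subsection{Hopf subalgebras of $\uu$}
For $I\subseteq\Pi^\pm$, let $V_I$ be the span of the $x_a$ with $a\in I$, and
let $\Tt_I$ be the group generated by the $g_a$ with $a\in I$. Put
$V=V_{\Pi^\pm}$. For a subspace $W\subseteq V$, let $\Supp W$ be the smallest
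$I$ with $W\subseteq V_I$. Finally, let $V_{g,\zeta}$ be the span of the $x_a$
with $g_a=g$ and $a(g)=\zeta$.

\begin{prop}\label{prop:sub}
A Hopf subalgebra $\mathbf h$ of $\uu$ is generated by
$\Sigma=\mathbf h\cap\Tt$ and $W=\mathbf h\cap V$. Moreover
$W=\bigoplus_{g,\zeta}(W\cap V_{g,\zeta})$ and $\Tt_{\Supp W}\subseteq\Sigma$.
\end{prop}

\begin{proof}
By (F5), $\gr\uu=\mathfrak B(V)\#\CC\Tt$, where $\mathfrak B(V)$ is the Nichols
algebra. The coradical filtration of $\mathbf h$ is induced by that of $\uu$
\cite[5.2.12]{Mo}. So $\gr\mathbf h=R\#\CC\Sigma$, where $R$ is a graded
subalgebra and subcoalgebra of $\mathfrak B(V)$, and $R^1\subseteq V$ is a
Yetter--Drinfeld module over $\Sigma$. In particular $\Tt_I\subseteq\Sigma$ for
$I=\Supp R^1$, and $R^1=\bigoplus(R^1\cap V_{g,\zeta})$. If
$0\neq w\in R^1\cap V_{g,\zeta}$, then $w+z\in\mathbf h$ for some $z\in\CC\Tt$.
Conjugating by $g\in\Sigma$ and subtracting, we get $(\zeta-1)w\in\mathbf h$.
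Since $\zeta\neq1$ by \eqref{eq:q}, it follows that $R^1=W$.

Compose the coordinate projection $V\to V_I$ with a projection $V_I\to W$ of
Yetter--Drinfeld modules over $\Sigma$. We get a projection $\pi$ of $V$ onto
$W$ such that $\pi\ot\pi$ commutes with the braiding. So $\pi^{\ot m}$ commutes
with the quantum symmetrizer $\Omega_m$. Recall that $\Omega_m$ is the product
$V^{\ot m}\to\mathfrak B^m(V)$ followed by the iterated coproduct
$\mathfrak B^m(V)\to V^{\ot m}$, and that the latter is injective. If the
product of $y\in V^{\ot m}$ lies in $R^m$, then $\Omega_my\in W^{\ot m}$, whence
\[
\Omega_my=\pi^{\ot m}\Omega_my=\Omega_m\pi^{\ot m}y .
\]
So $y$ and $\pi^{\ot m}y$ have the same product, and $W$ generates $R$.
Therefore $\Sigma$ and $W$ generate $\mathbf h$.
\end{proof}

For a quotient $A$ of $\OO$ we put $W_A=\uu_A\cap V$.

\subsection{Resonant pairs}

\begin{definition}
A pair $\{a,b\}$ of distinct elements of $\Pi^\pm$ is \emph{resonant} if
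$g_a=g_b$ and $a(g_a)=b(g_b)$.
\end{definition}

If there is no resonant pair, then $\dim V_{g,\zeta}\leq1$ for all $g,\zeta$. By
Proposition \ref{prop:sub}, every $W_A$ is then of the form $V_I$.

\begin{lema}\label{lem:res}
If $\{a,b\}$ is resonant, then $\ell=3$, $\varphi\neq0$, and $a,b$ have the same
sign and are adjacent in the Dynkin diagram. Distinct resonant pairs are
disjoint.
\end{lema}

\begin{proof}
In the notation of \eqref{eq:q}, we have
$\epsilon^{2sd_i}=\epsilon^{2s'd_j}$ and
$\epsilon^{(s+s')(\alpha_i,\alpha_j)}=\epsilon^{4sd_i}\neq1$. So $s=s'$,
$i\neq j$ and $d_i=d_j$. Then $(\alpha_i,\alpha_j)$ is $0$ or $-d_i$, and $\ell$
divides $2d_i-(\alpha_i,\alpha_j)$. This forces $(\alpha_i,\alpha_j)=-d_i$ and
$\ell=3$. Also $\varphi\neq0$, because $K_{\alpha_i}\neq K_{\alpha_j}$. Two
overlapping pairs would give a triangle in the Dynkin diagram.
\end{proof}

\begin{exa}\label{exa:res}
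Take $G=SL_4$, $\ell=3$, $\theta=\alpha_1-\alpha_2$ and
\[
\varphi(\lambda)=2(\lambda,\theta)\alpha_3-2(\lambda,\alpha_3)\theta .
\]
Then $(1-\varphi)\theta=3\theta-12\alpha_3$, so $\{\alpha_1,\alpha_2\}$ is
resonant. For each $\kappa\in\CC$, the elements $g_{\alpha_1}$ and
$x=x_{\alpha_1}+\kappa x_{\alpha_2}$ generate a Hopf subalgebra of $\uu$ that
meets $V$ in $\CC x$. Dualizing, we get infinitely many quotients $A$ with
$\Ga_A$ trivial. But only finitely many twisted subgroup data have $\Ga$
trivial. So \cite[Lemma 3.6, Theorem 4.10]{GG} fail for this $\varphi$.
\end{exa}

\section{Quantum subgroups}\label{sec:qs}

In this section we attach to each quotient a regular subgroup of $G$ and a
closed subgroup of a finite cover of it. We then translate the result into
subgroup data, and end with the resonant case.

\subsection{Extreme vectors}

\begin{lema}\label{lem:key}
Let $v$ be a restricted extreme vector and $C$ a nonzero subcoalgebra of
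$\OO^\circ$. Then $v\in Cv$.
\end{lema}

\begin{proof}
Let $v\in L$ be a highest weight vector; for a lowest one, use the inverse
braiding. Let $X$ be a comodule. By (F4), $\beta(v\ot X)\subseteq X\ot v$. For
$\xi\in C$ and $y\in X$ we have
\[
\xi v\ot y=\xi_{(1)}\cdot\bigl(v\ot\Ss(\xi_{(2)})y\bigr).
\]
Since $\beta$ commutes with $\OO^\circ$, it follows that
\[
\beta(Cv\ot X)\subseteq C\cdot(X\ot v)\subseteq X\ot Cv .
\]
Take $X=L(\omega_i)$, a highest weight vector $y$, and a weight vector
$f\in X^*$ with $f(F_iy)=1$. The operator
$E_i':w\mapsto(f\ot\id)\beta(w\ot y)$ then preserves $Cv$. By (F4) it is a
nonzero multiple of $E_i$ on each weight space of $L$, so it has the same kernel
as $E_i$.

Now $Cv\neq0$, because $\eps(\xi)v=\Ss(\xi_{(1)})\xi_{(2)}v$ and
$\eps(C)\neq0$. The $E_i'$ raise weights, so they kill a common nonzero vector
of $Cv$. By (F3) this vector is a multiple of $v$.
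\end{proof}

\begin{prop}\label{prop:key}
Let $A$ be a quotient of $\OO$ and $v$ a restricted extreme vector. Then
$\uu_Av$ is an $A$-subcomodule.
\end{prop}

\begin{proof}
For $p\in\Ga_A$, Lemmata \ref{lem:fib} and \ref{lem:key} give
\[
A_p^*\,\uu_Av\subseteq A_p^*v\subseteq A_p^*A_{p^{-1}}^*v\subseteq\uu_Av .
\]
This suffices, because the $A_p^*$ together separate the elements of $A$.
\end{proof}

\subsection{Regular quantum subgroups}
Let $I\subseteq\Pi^\pm$; the sets $I_\pm$ of \cite{GG} are $I\cap\pm\Pi$. Let
$P_I\subseteq G$ be generated by $T$ and the root subgroups of the $a\in I$. Let
$U_I$ be the Hopf subalgebra of $\OO^\circ$ generated by $T$ and the
$x_a^{[m]}$ with $a\in I$. The quotient $\OO_I=\OO/U_I^\perp$ is the algebra
called $\OO_\epsilon^\varphi(P)$ in \cite{GG}.

Put $\varpi_{-\alpha_i}=\omega_i$ and $\varpi_{\alpha_i}=-\omega_i$, and let
$v_a$ be a restricted extreme vector of weight $\varpi_a$. Then
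\begin{equation}\label{eq:va}
x_av_a\neq0,\qquad x_b^{[m]}v_a=0\quad(b\neq a,\ m\geq1).
\end{equation}
Classically, $P_{\Pi^\pm\setminus\{a\}}$ is the stabilizer of the line of weight
$\varpi_a$ in the simple $G$-module with that extreme weight. The intersection
of the parabolic subgroups $P_{I\cup\Pi}$ and $P_{I\cup-\Pi}$ is connected
\cite[14.22]{Bo} and has the same Lie algebra as $P_I$. Hence
\begin{equation}\label{eq:P}
P_I=\bigcap_{a\notin I}P_{\Pi^\pm\setminus\{a\}} .
\end{equation}

\begin{prop}\label{prop:reg}
A quotient $A$ of $\OO$ is a quotient of $\OO_I$ if and only if
$W_A\subseteq V_I$. Moreover $\Ga_{\OO_I}=P_I$.
\end{prop}

\begin{proof}
Let $B$ be the stabilizer in $\OO$ of the lines $\CC v_a$ with $a\notin I$. By
Proposition \ref{prop:key}, $\CC v_a$ is an $A$-subcomodule if and only if
$\uu_A$ preserves it. By Proposition \ref{prop:sub} and \eqref{eq:va}, this
means that $a\notin\Supp W_A$. So $A$ is a quotient of $B$ if and only if
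$W_A\subseteq V_I$.

It remains to compare $B$ with $\OO_I$. Since $U_I$ preserves the lines, $\OO_I$
is a quotient of $B$. Since $W_B\subseteq V_I$, Proposition \ref{prop:sub} gives
$\uu_B\subseteq U_I\subseteq\OO_I^\circ$. By Remark \ref{obs:root},
$P_I\subseteq\Ga_{\OO_I}\subseteq\Ga_B$.

For $a\notin I$, the vector $v_a^{\ot\ell}$ spans a $B$-subcomodule. The
$U$-module that it generates maps onto the simple module with extreme weight
$\ell\varpi_a$, which is the pullback of a simple $G$-module. Hence $\Ga_B$
stabilizes the line of weight $\varpi_a$ in this $G$-module. By \eqref{eq:P} we
get $\Ga_B=\Ga_{\OO_I}=P_I$, and Lemma \ref{lem:fib}$(ii)$ yields $B=\OO_I$.
\end{proof}

\subsection{Quantum subgroups from a finite cover}\label{ss:cover}
Let $\Lambda_I\subseteq\Lambda$ be generated by the $\varpi_a$ with $a\notin I$,
that is, by the $\omega_i$ with $\{\pm\alpha_i\}\not\subseteq I$. Its elements
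extend uniquely to characters of $P_I$. Put
\[
M_I=\{\lambda\in\Lambda_I:\lambda(\Tt_I)=1\}.
\]
Restriction to $\Tt$ induces an isomorphism
\begin{equation}\label{eq:M}
M_I/\ell\Lambda_I\simeq\widehat{\Tt/\Tt_I}.
\end{equation}
It is injective because $\Lambda_I\cap\ell\Lambda=\ell\Lambda_I$. To see that it
is surjective, let $\sum n_i\omega_i$ be trivial on $\Tt_I$. If
$\pm\alpha_i\in I$, then $K_{\alpha_i}^2=g_{\alpha_i}g_{-\alpha_i}\in\Tt_I$, so
$\ell\mid n_i$ and we may replace $n_i$ by $0$.

Define the algebraic group
\[
\tP_I=\{(p,\chi)\in P_I\times\Hom(M_I,\CC^\times):\
\chi(\ell\lambda)=\lambda(p)\text{ for all }\lambda\in\Lambda_I\}.
\]
Each $t\in T$ gives an element $\bar t=(t^\ell,\lambda\mapsto\lambda(t))$ of
$\tP_I$. By \eqref{eq:M}, the kernel of the projection $\tP_I\to P_I$ is
$\{\bar t:t\in\Tt\}\simeq\Tt/\Tt_I$.

A group-like element of $\OO_I$ is an algebra map $U_I\to\CC$. It kills the
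$x_a^{[m]}$ with $m\geq1$, since $T$ acts on them by nontrivial characters. So
it is determined by its restriction to $T$. The lines $\CC v_a$ with $a\notin I$
are $\OO_I$-comodules. Hence for every $\lambda\in\Lambda_I$ there is a unique
group-like element $\partial^\lambda\in\OO_I$ restricting to $\lambda$ on $T$.
By uniqueness,
\begin{equation}\label{eq:d}
\partial^\lambda\partial^\mu=\partial^{\lambda+\mu},\qquad
\partial^{\ell\lambda}=\lambda\in\OO(P_I).
\end{equation}

\begin{lema}\label{lem:cover}
The subalgebra $Z_I$ of $\OO_I$ generated by $\OO(P_I)$ and the
$\partial^\lambda$ with $\lambda\in M_I$ is a central Hopf subalgebra, and
$Z_I=\OO(\tP_I)$. The dual fibre of $\OO_I$ at $1\in\tP_I$ is the algebra
$\uu_I$ generated by $\Tt_I$ and $V_I$.
\end{lema}

\begin{proof}
Let $\lambda\in M_I$. The algebra endomorphisms
$u\mapsto\partial^\lambda(u_{(1)})u_{(2)}$ and
$u\mapsto u_{(1)}\partial^\lambda(u_{(2)})$ of $U_I$ agree on $T$. They also
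agree on the $x_a^{[m]}$, by \eqref{eq:cop} and because $\lambda(g_a)=1$. So
$\partial^\lambda$ is central.

By \eqref{eq:d}, the spectrum of $Z_I$ is a closed subgroup of $\tP_I$. It maps
onto $P_I$, since $\OO(P_I)\subseteq Z_I$. It contains every $\bar t$, since
$T\subseteq U_I$, and so it contains the kernel of $\tP_I\to P_I$. Hence it is
all of $\tP_I$.

The dual fibre at $1$ is a Hopf subalgebra of $\uu_{\OO_I}$. Its group-like
elements are the $t\in\Tt$ with $\bar t=1$, which form $\Tt_I$. It contains
$x_a$ for $a\in I$, because
$x_a(\partial^\lambda y)=\lambda(g_a)x_a(y)=x_a(y)$ for $y\in\OO_I$ and
$\lambda\in M_I$. As $W_{\OO_I}\subseteq V_I$, it equals $\uu_I$ by Proposition
\ref{prop:sub}.
\end{proof}

Let $A$ be a quotient of $\OO$ and $I=\Supp W_A$. By Proposition \ref{prop:reg},
$A$ is a quotient of $\OO_I$. We write $\OO(\tGa_A)$ for the image of $Z_I$ in
$A$, so that $\tGa_A$ is a closed subgroup of $\tP_I$ with image $\Ga_A$ in $G$.

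\begin{theorem}\label{thm:cover}
The map $A\mapsto\tGa_A$ is a bijection from the quotients of $\OO$ with
$W_A=V_I$ to the closed subgroups of $\tP_I$. Its inverse is
$\tGa\mapsto\OO_I/\II(\tGa)\OO_I$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:reg} and \ref{prop:sub}, $W_A=V_I$ if and only if $A$
is a quotient of $\OO_I$ with $\uu_I\subseteq A^\circ$. Apply Lemma
\ref{lem:fib}$(ii)$ to $Z_I\subseteq\OO_I$.
\end{proof}

\subsection{Parametrization by subgroup data}

\begin{definition}\label{def:data}
A \emph{corrected subgroup datum} $\D=(I,N,\Ga,\delta)$ consists of
\begin{itemize}
\item[$\triangleright$] a subset $I=I_+\cup I_-$ of $\Pi^\pm$;
\item[$\triangleright$] a subgroup $N$ of
$\widehat{\Tt/\Tt_I}\subseteq\widehat\Tt$, whose preimage in $M_I$ we denote by
$\tN$;
\item[$\triangleright$] a closed subgroup $\Ga$ of $P_I$;
\item[$\triangleright$] a homomorphism $\delta:\tN\to\widehat\Ga$ such that
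\begin{equation}\label{eq:delta}
\delta(\ell\lambda)=\lambda|_\Ga\qquad\text{for all }\lambda\in\Lambda_I .
\end{equation}
\end{itemize}
We let $A_\D$ be the quotient of $\OO_I/\II(\Ga)\OO_I$ by the relations
$\partial^\lambda=\delta(\lambda)$, $\lambda\in\tN$. We write $\D\leq\D'$ if
$I'\subseteq I$, $N\subseteq N'$, $\Ga'\subseteq\Ga$ and
$\delta'(\lambda)=\delta(\lambda)|_{\Ga'}$ for all $\lambda\in\tN$. For
quotients of $\OO$, we write $A\leq A'$ if $\OO\to A'$ factors through $A$.
\end{definition}

In \cite[Definition 4.8]{GG} the group $\Ga$ comes with an embedding $\gamma$ in
$P_I$, and passing to equivalence classes replaces it by its image. Apart from
this, one obtains the data of \cite{GG} by putting $1$ on the right of
\eqref{eq:delta}, so that $\delta$ descends to $N$. For fixed $(I,N,\Ga)$, the
solutions of \eqref{eq:delta} form a torsor under $\Hom(N,\widehat\Ga)$, if
there are any.

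\begin{proof}[Proof of Theorem \ref{thm:1}]
To a datum $\D$ attach
\[
\tGa_\D=\{(p,\chi)\in\Ga\times\Hom(M_I,\CC^\times):\
\chi(\lambda)=\delta(\lambda)(p)\text{ for all }\lambda\in\tN\}.
\]
By \eqref{eq:delta} this is a closed subgroup of $\tP_I$. It maps onto $\Ga$,
since characters of $\tN$ extend to $M_I$. The kernel of this map is the
annihilator of $N$ in $\Tt/\Tt_I$. So $\tGa_\D$ determines $\Ga$ and $N$, and
then $\delta$.

Conversely, let $\tGa\subseteq\tP_I$ be a closed subgroup. Let $\Ga$ be its
image in $P_I$ and $N$ the annihilator of the kernel of $\tGa\to\Ga$. For
$\lambda\in\tN$, the character $(p,\chi)\mapsto\chi(\lambda)$ of $\tGa$ descends
to a character $\delta(\lambda)$ of $\Ga$. This gives a datum $\D$ with
$\tGa\subseteq\tGa_\D$. The two groups have the same image and kernel, so they
are equal.

The relations defining $A_\D$ generate a Hopf ideal of $Z_I$ with zero set
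$\tGa_\D$, so $A_\D=\OO_I/\II(\tGa_\D)\OO_I$. Without resonant pairs, every
$W_A$ is some $V_I$. By Theorem \ref{thm:cover}, $\D\mapsto A_\D$ is bijective.

We turn to the order. The datum is read off from $A=A_\D$ as follows: $W_A=V_I$,
$\Ga_A=\Ga$, $\uu_A\cap\Tt=N^\perp$, and $\delta(\lambda)$ is the image of
$\partial^\lambda$. For $I'\subseteq I$, the map $\OO_I\to\OO_{I'}$ sends
$\partial^\lambda$ to $\partial^\lambda$. Hence $A_\D\leq A_{\D'}$ implies
$\D\leq\D'$. Conversely, if $\D\leq\D'$, the defining relations of $A_\D$ hold
in $A_{\D'}$.
\end{proof}

\begin{obs}
Let $H$ be the dual of the Hopf subalgebra of $\uu$ generated by $N^\perp$ and
$V_I$. By Lemma \ref{lem:fib}, $A_\D$ is projective of rank $\dim H$ over
$\OO(\Ga)$. So $1\to\OO(\Ga)\to A_\D\to H\to1$ is a central exact sequence by
\cite[3.4.3]{Mo}, and $\dim A_\D=|\Ga|\dim H$ when $\Ga$ is finite.
\end{obs}

\begin{exa}\label{exa:sl2}
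Let $G=SL_2$, so that $\varphi=0$. Consider the uncorrected datum with
$I=\emptyset$, $N=\widehat\Tt$, $\Ga=T$ and $\delta$ trivial. Here $H=\CC$, so
\cite[Proposition 4.7, Theorem 4.9]{GG} and \cite[Theorem 2.17]{AG} would extend
the restriction $\OO(G)\to\OO(T)=\CC[z^{\pm1}]$ to an algebra map on $\OO$. But
the matrix entry that restricts to $z$ is an $\ell$th power in $\OO$, and $z$
has no $\ell$th root in $\CC[z^{\pm1}]$.

No other matching of the uncorrected data with quotients respects dimensions.
Quotients with $I\neq\emptyset$ have dimension at least $\ell^2$, and
$\OO_\emptyset=\CC\Lambda$ has exactly one quotient of dimension $\ell$. Yet
taking $N=\widehat\Tt$ and $\Ga=\Tt$ gives $\ell$ inequivalent uncorrected data
with $|\Ga|\dim H=\ell$.

The faulty step precedes \cite[Lemma 4.6]{GG}. It lifts the finite group
$\widehat{\Tt/\Tt_I}$ to a group of group-like elements of $\OO_I$, whereas for
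$I=\emptyset$ these form the torsion-free group $\Lambda$. In effect, the
uncorrected data describe the subgroups of $P_I\times\Tt/\Tt_I$ instead of those
of $\tP_I$.
\end{exa}

\subsection{The resonant case}

\begin{definition}\label{def:adm}
Let $\R$ be a set of resonant pairs and $J\subseteq\Pi^\pm$ a set disjoint from
all of them. For $r=\{a,b\}\in\R$ let $x_r=x_a+\kappa_rx_b$, with
$\kappa_r\in\CC^\times$. Put
\[
W=V_J\oplus\bigoplus_{r\in\R}\CC x_r,\qquad
T_W=\{t\in T: a(t)=b(t)\text{ for all }\{a,b\}\in\R\},
\]
and $I=\Supp W$. We call $W$ \emph{admissible} if $\Tt_I\subseteq T_W$. Let
$P_J'\subseteq G$ be generated by the root subgroups of the elements of $J$. We
define the closed subgroup
\[
\tP_W=\{\bar t\cdot(u,1):\ t\in T_W,\ u\in P'_J\}\subseteq\tP_I .
\]
\end{definition}

Every $W_A$ is admissible. Indeed, it has the required shape by Proposition
\ref{prop:sub} and Lemma \ref{lem:res}. The group $\uu_A\cap\Tt$ contains
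$\Tt_I$ and normalizes $W_A$, so it lies in $T_{W_A}$.

If $\R=\emptyset$, then $\tP_W=\tP_I$ and Theorem \ref{thm:cover} applies. So
fix an admissible $W$ with $\R\neq\emptyset$; then $\ell=3$. For
$r=\{a,b\}\in\R$, the element $x_r^3$ is primitive in $\uu$ by the quantum
binomial formula, and hence zero. Let $v_r$ be a restricted extreme vector of
weight $\varpi_a+\varpi_b$. The space
\[
Y_r=\CC v_r+\CC x_rv_r+\CC x_r^2v_r
\]
is therefore preserved by $x_r$.

\begin{lema}\label{lem:Y}
Let $r=\{a,b\}\in\R$ and $c\in\Pi^\pm$.
\begin{enumerate}
\item[$(i)$] An element $t\in T$ preserves $Y_r$ if and only if $a(t)=b(t)$. The
element $x_a$ does not preserve $Y_r$.
\item[$(ii)$] If $c$ and $a$ have opposite signs, then $g_c$ and all the
$x_c^{[m]}$ preserve $Y_r$.
\item[$(iii)$] If $c\in I\setminus r$ has the sign of $a$, then
$x_c^{[m]}Y_r=0$ for $m\geq1$.
\end{enumerate}
\end{lema}

\begin{proof}
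$(i)$ The space $Y_r$ is graded by the height of the weights, and $x_av_r$ and
$x_bv_r$ are linearly independent.

$(ii)$ By \eqref{eq:q}, $a(g_c)=c(g_a)^{-1}=b(g_c)$. So $g_c$, like $g_a$,
preserves $Y_r$. The commutation relations between the $E_i$ and the $F_j$ give
\[
x_cx_r-a(g_c)\,x_rx_c\in\CC(1-g_ag_c).
\]
As $x_cv_r=0$, it follows that $x_c$ preserves $Y_r$. So does $x_c^{[2]}$, a
multiple of $x_c^2$. For $m\geq3$, comparing heights gives $x_c^{[m]}Y_r=0$.

$(iii)$ Since $g_a=g_b$ and $g_c\in T_W$, \eqref{eq:q} gives
$(a,c)\equiv(b,c)\bmod3$. Both numbers lie in $\{0,-1,-2\}$, and one is zero
because the Dynkin diagram has no triangle. So both are zero. Then $x_c^{[m]}$
kills $v_r$ and commutes up to scalars with $x_a$ and with $x_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $B$ be the stabilizer in $\OO_I$ of all the $Y_r$. By Lemma \ref{lem:Y},
$B^\circ$ contains the Hopf subalgebra generated by $T_W$, $W$ and the
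$x_c^{[m]}$ with $c\in J$, but it contains no $x_a$ with $a\in I\setminus J$.
Thus $W_B=W$ by Proposition \ref{prop:sub}. Also $\bar t\in\tGa_B$ for
$t\in T_W$. If $u$ lies in the root subgroup of some $c\in J$, then $\tGa_B$
contains a lift of $u$ by Remark \ref{obs:root}, and hence its unipotent part
$(u,1)$. So $\tP_W\subseteq\tGa_B$.

Suppose that $W_A=W$. Then $\uu_A$ is generated by $W$ and a subgroup of $T_W$,
so $\uu_Av_r=Y_r$. By Propositions \ref{prop:key} and \ref{prop:reg}, $A$ is a
quotient of $B$. The dual fibre of $B$ at $1\in\tGa_B$ is $\uu_B\cap\uu_I$,
which is generated by $\Tt_I$ and $W$. So the quotients with $W_A=W$ are exactly
the quotients of $B$ whose finite dual contains this dual fibre. By Lemma
\ref{lem:fib}$(ii)$, they correspond bijectively to the closed subgroups of
$\tGa_B$. It remains to prove that $\tGa_B\subseteq\tP_W$.

Fix $r=\{a,b\}\in\R$. Let $B_r$ be the stabilizer of $Y_r$ in $\OO$, and put
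$\Ga_r=\Ga_{B_r}\supseteq\Ga_B$. Let $t\in T$ with $t^\ell\in\Ga_r$. The dual
fibre of $\OO$ at $t^\ell$ is the pointed coalgebra $t\uu$. That of $B_r$ is a
nonzero subcoalgebra of it, so it contains $tk$ for some $k\in\Tt$. By Lemma
\ref{lem:Y}$(i)$ we have $a(tk)=b(tk)$. Taking $\ell$th powers, we see that
$a=b$ on $\Ga_r\cap T$. In particular $\Ga_r$ contains neither of the coroot
subgroups $a^\vee(\CC^\times)$ and $b^\vee(\CC^\times)$.

By Lemma \ref{lem:Y}$(ii)$ and Remark \ref{obs:root}, $\Ga_r$ contains the
maximal unipotent subgroup whose roots have sign opposite to $a$. By Chevalley's
theorem, $\Ga_r$ is the stabilizer of a line $\CC y$ in a direct sum of simple
$G$-modules. The nonzero components of $y$ are fixed by that unipotent subgroup.
So the common stabilizer of their lines is a parabolic subgroup $P$, and
$[P,P]\subseteq\Ga_r\subseteq P$. Now $-a$ and $-b$ are roots of $P$, and
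$[P,P]$ contains neither coroot subgroup. Hence $a$ and $b$ are not roots of
$P$. Letting $r$ vary and using \eqref{eq:P}, we get $\Ga_B\subseteq P_J=TP_J'$.

So every element of $\tGa_B$ has the form $\bar t\cdot(u,1)$ with $t\in T$ and
$u\in P_J'$, and then $\bar t\in\tGa_B$. The dual fibre of $B$ at $\bar t$ is a
nonzero subcoalgebra of $t\uu_I$, so it contains $tk$ for some $k\in\Tt_I$. By
Lemma \ref{lem:Y}$(i)$, $tk\in T_W$. As $\Tt_I\subseteq T_W$, we conclude that
$t\in T_W$.
\end{proof}

\begin{obs}\label{obs:card}
A complex affine algebraic group has at most $2^{\aleph_0}$ closed subgroups and
countably many characters, and $G=\tP_{\Pi^\pm}$ has exactly $2^{\aleph_0}$
closed subgroups. So the classes of uncorrected data form a set of cardinality
$2^{\aleph_0}$, and by Theorem \ref{thm:2} so do the quotients. Read only as the
existence of some bijection, \cite[Theorem 1]{GG} thus holds for all $\ell$ and
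$\varphi$. The classification that it was meant to express is given by Theorems
\ref{thm:1} and \ref{thm:2}.
\end{obs}

\begin{thebibliography}{BCJ}

\bibitem[AG]{AG} N. Andruskiewitsch and G. A. Garc\'ia,
\emph{Quantum subgroups of a simple quantum group at roots of one},
Compos. Math. 145 (2009); arXiv:0707.0070.

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider,
\emph{Pointed Hopf algebras}, in: New directions in Hopf algebras,
MSRI Publ. 43, 2002.

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider,
\emph{On the classification of finite-dimensional pointed Hopf algebras},
Ann. of Math. 171 (2010); arXiv:math/0502157.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed.,
Springer, 1991.

\bibitem[BCJ]{BCJ} K. A. Brown, M. Couto and A. Jahn,
\emph{The finite dual of commutative-by-finite Hopf algebras},
arXiv:2105.13874.

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl,
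\emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

\bibitem[CV]{CV} M. Costantini and M. Varagnolo,
\emph{Multiparameter quantum function algebra at roots of 1},
Math. Ann. 306 (1996); arXiv:hep-th/9410106.

\bibitem[DL]{DL} C. De Concini and V. Lyubashenko,
\emph{Quantum function algebra at roots of 1}, Adv. Math. 108 (1994).

\bibitem[GG]{GG} G. A. Garc\'ia and J. A. Guti\'errez,
\emph{Quantum subgroups of simple twisted quantum groups at roots of one},
arXiv:1601.00897. Statement numbers refer to the arXiv version.

\bibitem[GV]{GV} G. A. Garc\'ia and J. Vallejos,
\emph{Quantum subgroups of $SL_q(2)$ at roots of unity of arbitrary order},
arXiv:2602.12366.

\bibitem[J]{J} A. Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem[LS]{LS} S. Levendorskii and Y. Soibelman,
\emph{Algebras of functions on compact quantum groups, Schubert cells and
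quantum tori}, Comm. Math. Phys. 139 (1991).

\bibitem[L1]{L1} G. Lusztig,
\emph{Modular representations and quantum groups}, Contemp. Math. 82 (1989).

\bibitem[L2]{L2} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Mo]{Mo} S. Montgomery,
\emph{Hopf algebras and their actions on rings}, CBMS 82, AMS, 1993.

\bibitem[M1]{M1} E. M\"uller,
\emph{Some topics on Frobenius--Lusztig kernels, I}, J. Algebra 206 (1998).

\bibitem[M2]{M2} E. M\"uller,
\emph{Finite subgroups of the quantum general linear group},
Proc. London Math. Soc. 81 (2000).

\bibitem[P]{P} P. Podle\'s,
\emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum
$SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys. 170 (1995).

\bibitem[R]{R} N. Reshetikhin,
\emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras},
Lett. Math. Phys. 20 (1990).

\end{thebibliography}

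\end{document}
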